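\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Long term behaviour of any number of interacting\\ birth-and-death processes without reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify systems of $n$ birth-and-death processes with symmetric pairwise interaction, for every $n$ and any mixture of competition and cooperation. Reversibility is not assumed. For a generic interaction matrix, the position of the zero-growth isoclines alone decides between positive recurrence and transience, through the sign of one explicit number. For power-law and for exponential rates the same number gives a necessary and sufficient condition for explosion. A special case is a conjecture of Janson, Shcherbakov and Volkov. For generic power-law rates we prove that, unless the system explodes, every component has an almost sure growth exponent. The exponents solve a finite variational problem, and the suppressed components are eventually confined to an explicit simplex. On a connected graph, the critical cooperative power-law system is recurrent if and only if the graph is regular and the interaction exponent times the number of edges is at most one.
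\end{abstract}

\section{Introduction}

Consider a birth-and-death process on $\Z_+=\{0,1,\ldots\}$ with unit death rate and birth rate $(x+1)^\kappa$. It is positive recurrent for $\kappa<0$, null recurrent for $\kappa=0$ and transient for $\kappa>0$. It explodes exactly when $\kappa>1$. These facts are read off from explicit series, which exist because every one-dimensional birth-and-death process is reversible. For several interacting processes reversibility is an exception.

We study a continuous time Markov chain (CTMC) $\xi(t)\in\Z_+^n$ whose $i$th component, in state $x$, increases by one at rate $b_i(x)$ and decreases by one at rate $d_i(x)$. In the guiding example the components sit at the vertices of a finite graph and
\begin{equation}\label{FG}
b_i(x)=F(x_i)\prod_{j\sim i}G(x_j),\qquad d_i(x)=1_{\{x_i>0\}}.
\end{equation}
One may think of $n$ populations, which cooperate if $G$ increases and compete if $G$ decreases. Menshikov and Shcherbakov \cite{MS} studied \eqref{FG} for two components. They gave conditions for recurrence and transience, and found that for some power functions $F$ and $G$ the chain escapes inside a strip of computable width. Their motivation was the view of Gause and Kolmogorov (see \cite{Sig}) that conclusions about interacting species should rest on qualitative properties of the rates. Our aim is to carry this out in every dimension.

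For more than two components, model \eqref{FG} has been classified when $F$ and $G$ are exponential \cite{SV15,JSV}. The chain is then reversible, and the classification uses its invariant measure and electric networks. Even there the question of explosion was left open; see \cite[Remark 6.2]{JSV} and \cite[Section 4.5]{Sh}. Among results that do not need reversibility are the sufficient conditions for competition processes in \cite{Reu,Igl}, the strip effects for two components in \cite{SV19}, the analysis of linear rates in \cite{PSV}, and that of rates homogeneous of degree zero in \cite{JS}. Positive recurrence of weakly reversible reaction networks, a different class of chains, was proved recently \cite{CC,PDZ}. Some structural assumption is unavoidable, since stability of general random walks in an orthant is undecidable \cite{Gam}.

Our assumption is that the interaction is symmetric. The corresponding differential equations then have a potential, as MacArthur \cite{Mac} and Cohen and Grossberg \cite{CG} observed. However, this potential need not be a Lyapunov function for the chain in the sense of \cite{FMM,MPW}. With power-law rates, the useful drift supplied by a component of size $N$ can be of order $(\log N)/N$, while a small component changes the potential by amounts of order one and of both signs. There may be $n$ different time scales, and their order changes as the chain moves. We avoid averaging over them by means of a deterministic inequality, Lemma~\ref{L1}. It says that the potential grows along any path whose coordinates move in roughly the right directions, whatever their speeds and however long the path.

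Theorem~\ref{T1} is the recurrence criterion and Theorem~\ref{T2} is the explosion criterion. Theorem~\ref{T3} describes how the power-law chain goes to infinity. Theorem~\ref{T4} treats graphs, including a critical line on which the answer differs from that in the reversible model.

\section{Results}

We assume throughout that $b_i(x)>0$, and that $d_i(x)>0$ if and only if $x_i>0$. The chain is then irreducible, with generator
$$
\G f(x)=\sum_{i=1}^n \Big(b_i(x)\big(f(x+e_i)-f(x)\big)+d_i(x)\big(f(x-e_i)-f(x)\big)\Big).
$$
Recurrence and transience are those of the embedded jump chain, and positive recurrence refers to continuous time. We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the Euclidean norm, $\one=(1,\ldots,1)$ and $a^+=\max(a,0)$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

For a symmetric $n\times n$ matrix $A=(a_{ij})$ put
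$$
\kappa(A)=\max\{u\cdot Au:\ u\in\R_+^n,\ \|u\|=1\}.
$$
Restricting a maximiser to its support shows that $\kappa(A)$ is the largest number that is an eigenvalue, with a positive eigenvector, of a principal submatrix of $A$. We call $A$ {\it nondegenerate} if none of its principal minors is zero. In that case $\kappa(A)\ne0$.

Population sizes are measured on a scale $\varphi:\Z_+\to\R_+$, which is non-decreasing and unbounded, with $\varphi(0)=0$. Put $u=u(x)=(\varphi(x_1),\ldots,\varphi(x_n))$. We make three assumptions.
\begin{itemize}
\item[{\bf (A1)}] $\max_{k\le N}\big(\varphi(k+\lceil\log^2N\rceil)-\varphi(k)\big)=o(\varphi(N))$ as $N\to\infty$.
\item[{\bf (A2)}] For some $p>0$ we have $(2+|x|)^{-p}\le d_i(x)\le(2+|x|)^p$ whenever $x_i>0$.
\item[{\bf (A3)}] For every $\eps>0$ there is $\theta>1$ such that, for all but finitely many $x$ and all $i$ with $x_i>0$,
$$
(Au)_i>\eps|u|\ \Longrightarrow\ b_i(x)\ge\theta d_i(x),\qquad
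(Au)_i<-\eps|u|\ \Longrightarrow\ d_i(x)\ge\theta b_i(x).
$$
\end{itemize}
Assumption (A1) holds for all positive powers, for $\log(1+x)$ and for iterated logarithms. Assumption (A3) says that the isocline of the $i$th population, the surface that separates its growth from its decline, is asymptotically $(Au)_i=0$. No smoothness or monotonicity of the rates is required.

\begin{theorem}\label{T1}
Let (A1)--(A3) hold with a symmetric nondegenerate matrix $A$.
\begin{itemize}
\item[1)] If $\kappa(A)<0$, then CTMC $\xi(t)$ is positive recurrent.
\item[2)] If $\kappa(A)>0$, then CTMC $\xi(t)$ is transient.
\end{itemize}
\end{theorem}

\begin{rem}{\rm
Model \eqref{FG} satisfies (A2) and (A3) if $\log F=\alpha\varphi+o(\varphi)$ and $\log G=\beta\varphi+o(\varphi)$. Here $A=\alpha I+\beta M$, where $M$ is the adjacency matrix of the graph. Another example is the Lotka--Volterra process with immigration,
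$$
b_i(x)=\lambda_i+x_i\Big(\rho_i+\sum_jp_{ij}x_j\Big),\qquad d_i(x)=x_i\Big(\mu_i+\sum_jq_{ij}x_j\Big),
$$
where $\lambda_i,\mu_i>0$ and the other coefficients are non-negative. Here $\varphi(x)=x$ and $a_{ij}=p_{ij}-q_{ij}$.}
\end{rem}

\begin{rem}{\rm
Multiplying the rows of $A$ by positive numbers does not affect (A3). Hence, when $n=2$, or when the interaction graph is a tree, it suffices that $a_{ij}$ and $a_{ji}$ have the same sign. Moreover, the proof uses (A3) for a single $\eps$ depending only on $A$. The conclusions therefore survive small non-symmetric perturbations of $A$.}
\end{rem}

\begin{rem}{\rm
For a predator and a prey the isoclines do not decide. Take $n=2$ and unit death rates. Let $b_1=1+c_1$ if $x_1>2x_2$ and $b_1=1/2$ otherwise. Let $b_2=1+c_2$ if $x_1>x_2$ and $b_2=1/4$ otherwise. The isoclines do not depend on $c_1,c_2>0$. If $c_1>2c_2$, the law of large numbers shows that the chain can stay in $\{x_1>2x_2\}$ forever. If $c_2>3c_1$, then $f=x_1^2+(x_1-x_2)^2$ satisfies $\G f\le C-c|x|$, and the chain is positive recurrent.}
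\end{rem}

Finer questions depend on the size of the rates. We consider the $n$-component versions of the two examples in \cite{MS}. Both have $d_i(x)=1_{\{x_i>0\}}$ and $b_i(x)=e^{(Au)_i}$. In the {\it exponential model} $\varphi(x)=x$. In the {\it power-law model} $\varphi(x)=\log(1+x)$, so that
$$
b_i(x)=\prod_{j=1}^n(1+x_j)^{a_{ij}}.
$$

\begin{theorem}\label{T2}
Let $A$ be any symmetric matrix.
\begin{itemize}
\item[1)] The exponential model explodes with positive probability if and only if $\kappa(A)>0$.
\item[2)] The power-law model explodes with positive probability if and only if $\kappa(A)>1$.
\end{itemize}
If $A$ is irreducible with non-negative off-diagonal entries, then in both explosive cases the probability of explosion is $1$.
\end{theorem}

In particular, the exponential model on a connected graph with $\beta>0$ explodes almost surely whenever $\alpha+\beta\lambda>0$, where $\lambda$ is the largest eigenvalue of $M$. This was conjectured in \cite{JSV}.

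To describe the escape of the power-law model, define
$$
\Phi(v)=\frac12\,v\cdot Av-\frac12\sum_{i=1}^n\big((v_i-1)^+\big)^2,\qquad
v_i(t)=\frac{\log(1+\xi_i(t))}{\log t}.
$$
Call $v\in\R^n_+$ an {\it equilibrium} if it satisfies the first order conditions for a maximum of $\Phi$ on $\R_+^n$, that is,
$$
(Av)_i=(v_i-1)^+\ \text{ if } v_i>0,\qquad (Av)_i\le0\ \text{ if } v_i=0.
$$

\begin{theorem}\label{T3}
Consider the power-law model with a symmetric $A$ such that $A-D$ is nondegenerate for every diagonal matrix $D$ with entries in $\{0,1\}$. Then there are at most $3^n$ equilibria, and the following hold.
\begin{itemize}
\item[1)] With probability $1$, either the chain explodes or $v(t)$ converges to an equilibrium. If $\kappa(A)>0$, the limit is not zero.
\item[2)] Every local maximum of $\Phi$ on $\R_+^n$ is the limit with positive probability.
\item[3)] Given an equilibrium $v$, put $\gamma_i=-(Av)_i$ and $J=\{i:\gamma_i>0\}$. Almost surely on the event $\{v(t)\to v\}$,
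$$
\sum_{i\in J}\gamma_i\xi_i(t)\le1\quad\text{for all large } t,
$$
and $(\xi_i(t))_{i\in J}$ visits every $y\in\Z_+^J$ with $\sum_{i\in J}\gamma_iy_i<1$ at arbitrarily large times.
\end{itemize}
\end{theorem}

For example, if $a_{11}=1/4$, $a_{12}=a_{21}=1/2$ and $a_{22}=-2$, then $0<\kappa(A)<1$ and the only nonzero equilibrium is $(8/5,2/5)$. Hence $\xi_1(t)=t^{8/5+o(1)}$ and $\xi_2(t)=t^{2/5+o(1)}$ almost surely.

Our last theorem needs no nondegeneracy assumption.

\begin{theorem}\label{T4}
Consider \eqref{FG} with $F(x)=(1+x)^\alpha$ and $G(x)=(1+x)^\beta$ on a connected graph with $n\ge2$ vertices, ${\sf e}$ edges and largest adjacency eigenvalue $\lambda$. Put $\kappa=\alpha+\beta^+\lambda$.
\begin{itemize}
\item[1)] The chain is positive recurrent if $\kappa<0$, and transient and non-explosive if $0<\kappa\le1$. It explodes with positive probability if $\kappa>1$.
\item[2)] Let $\kappa=0$ and $\beta>0$. The chain is null recurrent if the graph is regular and $\beta{\sf e}\le1$. Otherwise it is transient.
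\item[3)] Let $0<\alpha<1$ and $\beta<-\alpha$. With probability $1$ there is a maximal independent set of vertices ${\cal I}$ such that $\xi_i(t)\asymp t^{1/(1-\alpha)}$ as $t\to\infty$ for $i\in{\cal I}$. The vector $(\xi_j(t))_{j\notin{\cal I}}$ eventually stays in the set
$$
\Big\{y\ge0:\ \alpha+|\beta|\sum_{j\notin{\cal I}}m_jy_j\le1\Big\},
$$
where $m_j$ is the number of neighbours of $j$ in ${\cal I}$. It visits each integer point of this set at arbitrarily large times.
\end{itemize}
\end{theorem}

\begin{rem}{\rm
For a single edge, Part 3) gives the strips of \cite[Theorem 3]{MS}. Part 2) is new even for a single edge, where it concerns the case $FG\equiv1$. In the exponential model the corresponding critical line is entirely transient \cite{JSV}.

We do not treat the half-line $\alpha=0$, $\beta<0$ in Theorem~\ref{T4}. Nor do we prove that the limit in Theorem~\ref{T3} is always a local maximum.}
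\end{rem}

\section{Proofs}

\subsection{Proof of Theorem~\ref{T1}}

We first state two deterministic lemmas. Fix $m\ge1$ and $\Lambda\ge1$. A $C^1$ function $\Psi$ on $\R^n$ is called a {\it potential} if $\nabla\Psi$ is $\Lambda$-Lipschitz and coincides at each point with one of $m$ affine maps $z\mapsto H_j(z-z^j)$, where every principal submatrix of every $H_j$ has an inverse of norm at most $\Lambda$. Freezing some coordinates of a potential gives a potential with the same $m$ and $\Lambda$.

A continuous path $\gamma:[0,1]\to\R^n$ is {\it $\eps$-ascending} if, for each $i$ and each sign $\sigma=\pm1$, the function $\sigma\gamma_i$ is non-decreasing on every interval on which $\sigma\partial_i\Psi(\gamma)>\eps$.

\begin{lemma}\label{L1}
There are $c,C>0$, depending only on $n,m,\Lambda$, such that for every $\eps>0$ and every $\eps$-ascending path
$$
\Psi(\gamma(1))-\Psi(\gamma(0))\ge c|\gamma(1)-\gamma(0)|^2-C\eps^2.
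$$
\end{lemma}

The error does not depend on the length of the path. The next version allows small jumps and small moves in the wrong direction.

\begin{lemma}\label{L2}
Let $\Psi$ be a potential with $\nabla\Psi(0)=0$, and let $0<\eta\le R$. Let $y:[a,b]\to\R^n$ be right-continuous with left limits, with $|y|\le R$ and with jumps of size at most $\eta$. Suppose that $\sigma(y_i(t')-y_i(t))\ge-\eta$ whenever $\sigma\partial_i\Psi(y)>\eta$ throughout $[t,t']$. Then
$$
\Psi(y(b))-\Psi(y(a))\ge c|y(b)-y(a)|^2-C\eta R,
$$
where $c$ and $C$ depend only on $n,m,\Lambda$.
\end{lemma}

The lemmas are proved in Sections~\ref{PL1} and~\ref{PL2}.

Put $Q(u)=\frac12u\cdot Au$, $U(t)=u(\xi(t))$ and $N(y)=\min\{k:\varphi(k)\ge y\}$. By (A1) we have $\varphi(k+1)/\varphi(k)\to1$. Hence $\varphi(N(y))/y\to1$, and $N(2^j)\ge j$ for large $j$.

The function $\max_i\min(u_i,|(Au)_i|)$ is continuous and homogeneous. It has no zero in $\R_+^n\setminus\{0\}$, because the support of a zero would index a singular principal submatrix. We can therefore fix $\delta\in(0,1/4)$ with the following property. For every $u\in\R_+^n$ with $|u|=r>0$ there are $i$ and $\sigma=\pm1$ such that
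\begin{equation}\label{mover}
u_i'>0\quad\text{and}\quad\sigma(Au')_i>2\delta r\qquad\text{whenever } |u'-u|<\delta r.
\end{equation}
Start the chain at $x$ and let $r=|u(x)|$. A {\it stage} is the part of the trajectory up to the time $T=\inf\{t:|U(t)-U(0)|\ge\delta r\}$. We call $r$ the level of the stage.

\begin{prop}\label{P1}
There are $c_0,p_0>0$ with the following property. Given $K\ge2$ and $k\ge1$, for all sufficiently large $r$ we have $r/2\le|U|\le2r$ on $[0,T]$, and
$$
\E T\le N(2r)^{p_0},\qquad \P\big(Q(U(T))-Q(U(0))<c_0r^2\big)\le N(Kr)^{-k}.
$$
\end{prop}

\noindent{\it Proof of Proposition~\ref{P1}.}
Write $N=N(2r)$. Up to time $T$ all components are at most $N$. By (A1) the jumps of $U$ are then $o(r)$, which gives the first claim.

Take $i$ and $\sigma$ from \eqref{mover}. Before $T$, assumptions (A2) and (A3) give $\sigma(b_i-d_i)\ge cN^{-p}$. Dynkin's formula for $\sigma x_i$ yields $\E T\le CN^{p+1}$. The expected number of deaths in the stage is thus at most $CN^{2p+1}$, and births exceed deaths by at most $nN$. So the expected number of jumps is at most $CN^{2p+1}$.

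Fix $\eps\in(0,\delta)$, take $\theta$ from (A3) with $\eps/2$, and put $L=\lceil\log^2N(Kr)\rceil$. Now let $i$ and $\sigma$ be arbitrary. As long as $t<T$, $\xi_i>0$ and $\sigma(AU)_i>\eps r$, the process $\theta^{-\sigma\xi_i(t)}$ is a supermartingale. From time $0$, or from any given jump time, the probability that $\sigma\xi_i$ falls by $L$ while these conditions hold is therefore at most $\theta^{-L}$. A fall by more than $L$ contains a fall by $L$ during which $\xi_i>0$. Summing over the jumps, we see that outside an event of probability
$$
CN^{2p+1}\theta^{-L}\le N(Kr)^{-k}
$$
no $\sigma\xi_i$ falls by more than $L$ on a subinterval of $[0,T]$ on which $\sigma(AU)_i>\eps r$.

By (A1), a change of $\xi_i$ by at most $L$ changes $U_i$ by $o(r)$. So Lemma~\ref{L2} applies to $U$, with $\Psi=Q$, $R=2r$ and $\eta=\eps r$. It gives $Q(U(T))-Q(U(0))\ge(c\delta^2-C\eps)r^2$. Choosing $\eps$ small proves the proposition.

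\paragraph{\it Proof of Part 1) of Theorem~\ref{T1}.}
Here $q(x)=-Q(u(x))\asymp r^2$. Choose $C_1$ such that $C_1\sqrt q\ge2r$, and put
$$
f(x)=q(x)\,N\big(C_1\sqrt{q(x)}\big)^{p_0}.
$$
If $Q$ gains $c_0r^2$ in a stage, then $f$ loses at least $c_0r^2N(2r)^{p_0}$. In any case $f(\xi(T))\le Cr^2N(Kr)^{p_0}$ for a suitable constant $K$. Proposition~\ref{P1} with $k=p_0+1$ gives, outside a finite set,
$$
\E f(\xi(T))-f(x)\le-\tfrac12c_0r^2N(2r)^{p_0}+o(r^2)\le-1-\E T.
$$
Summing over successive stages shows that this finite set is reached after finitely many stages, hence finitely many jumps, and in finite expected time. The chain is positive recurrent.

\paragraph{\it Proof of Part 2) of Theorem~\ref{T1}.}
Call a stage of level $r$ {\it good} if $Q$ gains at least $c_0r^2$ and $T\le N(2r)^{p_0+2}$, and {\it bad} otherwise. For large $r$ a stage is bad with probability at most $2N(2r)^{-2}$.

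Let $B=\{x:|u(x)|<r_0\}$, where $r_0$ is large. From a state outside $B$ run successive stages until one is bad or ends in $B$, and call this an {\it attempt}. An attempt contains at most $C$ stages with level in $[2^j,2^{j+1})$. Indeed, $|Q|\le C4^j$ at the start of each of them, each good one adds at least $c_04^j$ to $Q$, and the stages in between also increase $Q$. Hence an attempt contains a bad stage with probability at most
$$
C\sum_{j:\,2^{j+1}>r_0}N(2^j)^{-2}\le\frac12.
$$
Since $\kappa(A)>0$ and $\varphi(N(y))/y\to1$, there is a state at which $Q$ exceeds its maximum over $B$. From that state, with probability at least $1/2$, all stages are good and none ends in $B$. On this event $Q$ tends to infinity along the stages, and so does $|U|$. The chain is transient, and the theorem is proved.

\begin{corollary}\label{C1}
In Part 2) of Theorem~\ref{T1}, with probability $1$ the trajectory from some jump onwards is a single infinite attempt.
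\end{corollary}

To see this, start a new attempt whenever the chain is outside $B$ and no attempt is running. If there were infinitely many attempts, the conditional Borel--Cantelli lemma would show that infinitely many of them end in $B$. This contradicts transience.

\subsection{Proof of Theorem~\ref{T2}}

Put $H=A$ in the exponential model and $H=A-I$ in the power-law model. In both cases we must show that explosion is possible if and only if $\kappa(H)>0$. Write
$$
z=Hu,\qquad Q_H=\tfrac12u\cdot Hu,\qquad s=\sum_iu_i,\qquad h_i=\varphi(x_i+1)-\varphi(x_i).
$$
Then $0<h_i\le1$ and $\frac12e^{z_i}\le b_ih_i\le e^{z_i}$. A birth at $i$ changes $s$ by $h_i$ and $Q_H$ by $h_i(z_i+O(1))$. A death changes $s$ by at most $1$ and $Q_H$ by $O(1+s)$. We also use the bound $e^z(a-z)^+\le e^{a}$.

Suppose that $\kappa(H)\le0$. The function $f=1+s-Q_H$ satisfies $f\ge1+s$ and
$$
\G f\le\sum_ie^{z_i}(C-z_i)^++C(1+s)\le Cf.
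$$
By Theorem~\ref{TA} in the Appendix the chain does not explode.

Suppose that $\kappa(H)>0$. Put $W=Q_H-s^{3/2}$ and ${\cal D}=\{W\ge w_0\}$, where $w_0$ is large. On ${\cal D}$ the sum $s$ is large, and $s\max_iz_i\ge2Q_H\ge2s^{3/2}$. Hence, on ${\cal D}$,
\begin{equation}\label{fast}
\G\frac1{1+s}\le-\frac{e^{\max_iz_i}}{2(2+s)^2}+\frac n{s^2}\le-e^{1.9\sqrt s}.
\end{equation}
Let $\tau$ be the smaller of the explosion time and the exit time from ${\cal D}$. Dynkin's formula gives $\E\int_0^\tau e^{1.9\sqrt s}\,dt\le1$. In particular, $\tau$ is finite.

A birth at $i$ changes $W$ by $h_i(z_i-\frac32\sqrt s+O(1))$. On ${\cal D}$, the sizes of the downward jumps of $W$, weighted by their rates, therefore sum to at most
$$
\sum_ie^{z_i}\big(\tfrac32\sqrt s+C-z_i\big)^++Cs\le e^{1.9\sqrt s}.
$$
So the total size of the downward jumps of $W$ up to time $\tau$ has mean at most $1$. By Markov's inequality,
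\begin{equation}\label{expl}
\P(\text{explosion}\mid\xi(0)=x)\ge\tfrac12\qquad\text{if } W(x)\ge w_0+2.
\end{equation}
Such states exist because $\kappa(H)>0$.

Finally, let $A$ be irreducible with non-negative off-diagonal entries. Then $H$ has a positive eigenvector $\pi$ with eigenvalue $\kappa(H)$. The identity $\pi\cdot z=\kappa(H)\,\pi\cdot u$ gives $\max_iz_i\ge cs$, so \eqref{fast} holds outside a finite set. From any state the chain thus explodes or reaches that set in finite time. Being transient, it explodes almost surely.

\subsection{Proof of Theorem~\ref{T3}}

An equilibrium is determined, through a nonsingular linear system, by the sets $\{i:v_i=0\}$ and $\{i:v_i>1\}$. This gives the bound $3^n$. The function $\Phi$ is a potential on $\R^n$ with $m=2^n$ and $\nabla\Phi(0)=0$.

Start the chain at a fixed time $t_*\ge0$. Represent the numbers of births and deaths of component $i$ as $\Pi_i(\int_{t_*}^tb_i)$ and $\Pi_i'(\int_{t_*}^td_i)$, where $\Pi_i$ and $\Pi_i'$ are independent unit Poisson processes. By Proposition~\ref{PA} in the Appendix, all of them satisfy \eqref{pois} with a finite random constant $K$.

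Write $X_i=1+\xi_i$. Suppose that $t_*\le t\le t'$, that $t'\ge2$ precedes explosion, and that $|v(t')|\le R$ with $R\ge1$. The number of births up to $t'$ is at most $X_i(t')$ plus the number of deaths. By \eqref{pois} this implies $\int_{t_*}^{t'}b_i\le C_Kt'^R$. Applying \eqref{pois} again, we get
\begin{align}
X_i(t')-X_i(t)&\ge\int_t^{t'}\big(\tfrac12b_i-2\big)\,d\tau-C_KR\log t',\label{low}\\
X_i(t')-X_i(t)&\le\int_t^{t'}\big(2b_i-\tfrac12\big)\,d\tau+C_KR\log t'\quad\text{if }\xi_i>0\text{ on }[t,t'].\label{up}
\end{align}

\begin{prop}\label{P2}
For every $\eps\in(0,1)$ there is $t_0=t_0(\eps,K)$, not depending on $t_*$ or on the initial state, with the following property. If $\max(t_0,t_*)\le t\le t'$, $R\ge1$ and $|v|\le R$ on $[t,t']$, then
\begin{equation}\label{asc}
\Phi(v(t'))-\Phi(v(t))\ge c|v(t')-v(t)|^2-C\eps R^2,
\end{equation}
where $c$ and $C$ depend only on $A$.
\end{prop}

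\noindent{\it Proof of Proposition~\ref{P2}.}
We check the assumptions of Lemma~\ref{L2} with $\eta=\eps R$. If $t_0$ is large, then for $\tau\ge t_0$ the jumps of $v(\tau)$ are at most $\eta$. Also, $\tau^\eta$ exceeds any prescribed multiple of $R^2\log\tau$, uniformly in $R\ge1$. Note that
$$
b_i(\xi(\tau))=\tau^{\partial_i\Phi(v(\tau))}\max\big(1,X_i(\tau)/\tau\big).
$$
Consider a subinterval of $[t,t']$ with left end $t_1$, and put $y=v_i(t_1)$.

Suppose that $\partial_i\Phi(v)>\eta$ on it, and that it contains a first time $t_2$ with $v_i(t_2)\le y-\eta$. Then $y\ge\eta$. On $[t_1,t_2)$ we have $b_i\ge\max(\tau^\eta,\tau^{y-1})$, so $\frac12b_i-2\ge\frac14\tau^{y-1}$. By \eqref{low},
$$
X_i(t_2)\ge\frac{t_2^y}{4R}-C_KR\log t_2>t_2^{y-\eta},
$$
which is a contradiction.

Suppose instead that $\partial_i\Phi(v)<-\eta$ on it, and that it contains a first time $t_2$ with $v_i(t_2)\ge y+\eta$. On $[t_1,t_2)$ we have $b_i\le\max(\tau^{-\eta},\tau^{y-1})$, so $2b_i-\frac12\le2\tau^{y-1}$. Apply \eqref{up} from the earliest time in $[t_1,t_2]$ from which $\xi_i$ stays positive up to $t_2$. At that time $X_i\le2t_1^y$. Hence
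$$
X_i(t_2)\le2t_2^y+2t_2^y\log t_2+C_KR\log t_2<t_2^{y+\eta},
$$
which is again a contradiction. The proposition is proved.

\paragraph{\it Proof of Part 1) of Theorem~\ref{T3}.}
Take $t_*=0$ and work on the event of no explosion.

Suppose that $v(t)$ is unbounded as $t\to\infty$. Apply \eqref{asc} with a small $\eps$, a fixed $t$, and the first passage times $t'$ of $|v|$ over high levels. This gives $\Phi(v(t'))\ge c|v(t')|^2$ with $|v(t')|\to\infty$. On $\R_+^n$ we have $\Phi(v)=\frac12v\cdot(A-I)v+O(|v|)$. Hence $\kappa(A)>1$, and the chain visits infinitely many of the states in \eqref{expl}. By L\'evy's zero--one law, this has probability zero on the event of no explosion.

So $v(t)$ is bounded. Since $\eps$ is arbitrary, \eqref{asc} shows first that $\Phi(v(t))$ converges, and then that $v(t)$ is Cauchy. Let $v$ be the limit, so that $b_i=t^{(Av)_i+o(1)}$. If $(Av)_i>(v_i-1)^+$, then \eqref{low} gives $v_i\ge1+(Av)_i>v_i$, which is impossible. If $v_i>0$, then \eqref{up} gives $X_i(t)+t/2\le2\int_0^tb_i+O(\log t)$, and hence $\max(v_i,1)\le1+(Av)_i$. Thus $v$ is an equilibrium.

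Let $\kappa(A)>0$, and consider the infinite attempt in Corollary~\ref{C1}. Here $N(2r)\le e^{2r}$, and each dyadic range of levels contains a bounded number of stages. A stage whose level $r$ is a large record therefore starts before time $e^{Cr}$. Hence $|v|\ge1/C$.

\paragraph{\it Proof of Part 2) of Theorem~\ref{T3}.}
Let $v^*$ be a local maximum. Choose $\rho\in(0,1/2)$ such that, within distance $2\rho$ of $v^*$ in $\R_+^n$, we have $\Phi\le\Phi(v^*)$ and there is no other equilibrium. Put $R=|v^*|+1$. Fix a number $K$ for which \eqref{pois} holds for all $2n$ Poisson processes with positive probability. Take $\eps$ small, and then take $t_*\ge t_0(\eps,K)$ large.

With positive probability $|v(t_*)-v^*|\le\eps$. Restart the chain at $t_*$ and suppose that \eqref{pois} holds. At the first time $t$ with $|v(t)-v^*|\ge\rho$, inequality \eqref{asc} would give
$$
\Phi(v(t))\ge\Phi(v^*)+c\rho^2/4-C\eps R^2>\Phi(v^*).
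$$
So there is no such time. The chain does not explode, and $v(t)\to v^*$ by Part 1).

\paragraph{\it Proof of Part 3) of Theorem~\ref{T3}.}
We use only that $\xi_i(t)\le t^{o(1)}$ and $b_i=t^{-\gamma_i+o(1)}$ for $i\in J$. Construct the births of component $i$ from the points of a planar Poisson process that lie below the graph of $b_i(\xi(t-))$. Construct its deaths from Poisson marks of rate one. For any $\eps>0$, the birth rate eventually lies between the lower curve $t^{-\gamma_i-\eps}$ and the upper curve $t^{-\gamma_i+\eps}$. Call the points below the upper curve {\it candidates}.

There are finitely many minimal $y\in\Z_+^J$ with $\gamma\cdot y>1$. Take $\eps$ so small that $\sum_i(\gamma_i-2\eps)y_i>1$ for each of them. The window $[k-k^\eps,k+1]$ contains at least $y_i$ candidates of each type $i\in J$ with probability $O(k^{-\sum_i(\gamma_i-2\eps)y_i})$. By the Borel--Cantelli lemma, for all large integers $k$ the vector $y$ of candidate counts in this window satisfies $\gamma\cdot y\le1$.

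For large $k$ the interval $[k-k^\eps,k]$ also contains at least $k^\eps/2$ death marks of each type. Since $\xi_i(t)\le t^{o(1)}$, each $\xi_i$ with $i\in J$ vanishes somewhere in it. On $[k,k+1]$ it is therefore bounded by its candidate count. This proves the first claim.

Now let $\gamma\cdot y<1$, and take $\eps$ with $\sum_i(\gamma_i+\eps)y_i\le1$. Let $E_k$ be the event that, for each $i\in J$, the interval $[k,k+1]$ contains
\begin{itemize}
\item at least $1/\gamma_i$ death marks in its first half and none in its second half;
\item exactly $y_i$ candidates, all in its second half and below the lower curve.
\end{itemize}
These events are independent and $\P(E_k)\ge c/k$, so infinitely many of them occur. For large $k$, the event $E_k$ forces $\xi_i(k+1)=y_i$ for all $i\in J$. The theorem is proved.

\subsection{Proof of Theorem~\ref{T4}}

Here $A=\alpha I+\beta M$ and $\kappa(A)=\kappa$. We write $X=x+\one$.

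\paragraph{\it Proof of Part 1) of Theorem~\ref{T4}.}
The claims about explosion follow from Theorem~\ref{T2}, so assume that $\kappa\le1$.

If $\beta\ge0$, then $b_i$ is non-decreasing in $\alpha$ and in $x_j$ for $j\ne i$. The usual coupling then makes the chain monotone in $\alpha$. The matrix $A$ is nondegenerate for all but finitely many $\alpha$, so Theorem~\ref{T1} gives the result. If $\beta<0$ and $\alpha<0$, the chain is dominated by the positive recurrent chain with $\beta=0$.

Let $\beta<0<\alpha$, and let ${\cal I}$ be a maximal independent set. Take $\eps$ small and then $N$ large. As long as
\begin{equation}\label{trap}
\xi_i(t)\ge N+t\quad(i\in{\cal I}),\qquad \xi_j(t)\le(N+t)^\eps\quad(j\notin{\cal I}),
\end{equation}
we have $b_i\ge3$ on ${\cal I}$ and $b_j\le1/2$ off ${\cal I}$. Compare the components with independent birth-and-death processes having these constant birth rates. If initially $\xi_i\ge2N$ on ${\cal I}$ and $\xi_j=0$ off ${\cal I}$, then with probability bounded away from zero \eqref{trap} holds forever and $\xi_j(t)=O(\log t)$ off ${\cal I}$. In particular, the chain is transient.

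\paragraph{\it Proof of Part 2) of Theorem~\ref{T4}.}
We reduce the problem to one of Lamperti type by adding correction terms to a linear function; compare \cite{MPW}. Now $\alpha<0$, and the kernel of $A$ is spanned by a positive vector $\pi$ with $|\pi|=1$. Put $S=\pi\cdot X$ and $w=Au$. Since $\pi\cdot w=0$,
$$
\G S\ge{\cal E}:=\sum_i\pi_i(b_i-1)=\sum_i\pi_i(e^{w_i}-1-w_i)\ge0.
$$
The chain is not positive recurrent. Otherwise the deaths of each component would occur at a long-run rate less than $1$, while $\sum_i\pi_ib_i\ge\sum_i\pi_i$, and $S$ would grow linearly.

\smallskip
{\it Non-regular graphs.} In this case $\pi_j=\min_i\pi_i<1$ for some $j$. Put $\zeta=\sqrt{X_j}\,w_j$ and $\psi(\zeta)=1-e^{-\zeta^2}$.

Suppose that $|w|\le1$ and $S$ is large. Then $u$ is within a bounded distance of the line spanned by $\pi$, so $X_i\asymp S^{\pi_i}$ for all $i$. A jump $\pm e_i$ changes $\zeta$ by $\pm\partial_i\zeta+O(X_j^{-3/2})$, where $\partial_i\zeta=O(X_j^{-1/2})$ and $\partial_j\zeta=(\alpha+w_j/2)X_j^{-1/2}$. Also $b_i-1=O(|w|)$. We have $|\psi'|\le2|\zeta|$ and $\psi''\ge2-6\zeta^2$, and $\psi'''$ is bounded. Taylor's formula now gives
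$$
\G\psi(\zeta)\ge\frac c{X_j}-C|w|^2,\qquad\text{while}\quad{\cal E}\ge c|w|^2.
$$

If $|w|>1$, the total jump rate $\varrho$ is at most $C{\cal E}$, and $|\G\psi(\zeta)|\le\varrho$.

Hence, for small $\theta>0$, the function $\tilde S=S+\theta\psi(\zeta)$ has bounded jumps and satisfies $\G\tilde S\ge c\varrho S^{-\pi_j}$ for all large $S$. It follows that
$$
\G(1/\tilde S)\le\varrho\,\big(-cS^{-2-\pi_j}+CS^{-3}\big)\le0
$$
outside a finite set. The chain is transient by Theorem~\ref{TA}.

\smallskip
{\it Regular graphs.} Now $\pi=\one$ and $\nu:=\beta{\sf e}=n|\alpha|/2$. Put
$$
q=-\frac{n\,X\cdot AX}{4S},\qquad y=\frac{nAX}S,\qquad\omega=\sqrt{\frac{1+q}S}.
$$
Since $A$ is negative definite on $\one^\perp$, we have $q\asymp|X-(S/n)\one|^2/S$ and $\|y\|^2\asymp q/S$.

Consider the region ${\cal R}=\{q\le S^{1/2},\ S\ge S_0\}$, where $S_0$ is large. There $\omega$ is small, $y=O(\omega)$ and $w=y+O(\omega^2)$. A jump $\pm e_i$ changes $q$ by
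$$
\mp\Big(\frac{y_i}2+\frac qS\Big)+\frac{n|\alpha|}{4S}+O(\omega^3).
$$
Therefore
$$
\G S=\tfrac12\|y\|^2+O(\omega^3),\qquad \G q=-\tfrac12\|y\|^2+\frac{n\nu}S+O(\omega^3).
$$
The jumps of $S+q$ are $\pm1+O(\omega)$, and their total rate is $2n+O(\omega)$. Thus, for $f(s)=\log\log s$ and for $f(s)=s^{-\eta}$ with $\eta>0$,
$$
\G f(S+q)=n\Big(f''(S)+\frac\nu Sf'(S)\Big)+O\big((1+q)^{3/2}S^{-5/2}\big).
$$
Moreover, $\G q\le(C-cq)/S$ and the jumps of $q$ are $O(\omega)$. For fixed $k\ge3$ this gives
$$
\G\big((1+q)^kS^{-5/4}\big)\le(1+q)^{k-1}(C-cq)S^{-9/4}.
$$
Consequently the function $V=f(S+q)+(1+q)^kS^{-5/4}$ satisfies
\begin{equation}\label{lamp}
\G V\le n\Big(f''(S)+\frac\nu Sf'(S)\Big)+CS^{-9/4}\qquad\text{on }{\cal R}.
\end{equation}

If $\nu>1$, take $f(s)=s^{-\eta}$ with $0<\eta<\min(\nu-1,1/4)$. Then $\G V\le0$ on ${\cal R}$. The function $V$ is bounded away from zero off ${\cal R}$ and tends to zero along the diagonal. The chain is transient by Theorem~\ref{TA}.

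If $\nu\le1$, take $f(s)=\log\log s$. The bracket in \eqref{lamp} is at most $-(S\log S)^{-2}$, so again $\G V\le0$ on ${\cal R}$. Away from the diagonal we use $W=\sum_iX_i^{a+1}$ with $a=|\alpha|+2$. The number $X_i^ab_i=X_i^2\prod_{j\sim i}X_j^\beta$ is a weighted geometric mean of $X_i^a$ and the $X_j^a$, $j\sim i$. By regularity, the corresponding arithmetic means add up to $\sum_iX_i^a$. Each exceeds its geometric mean by at least $c\max_{j\sim i}(X_i^{a/2}-X_j^{a/2})^2$. Since the graph is connected,
$$
\sum_iX_i^a(1-b_i)\ge c\Big(\max_iX_i^{a/2}-\min_iX_i^{a/2}\Big)^2\ge cS^{a-1}q.
$$
As $X_i^{a-1}b_i\le S^{a-1}$, we obtain $\G W\le S^{a-1}(C-cq)$. So $\G W\le0$ whenever $q$ exceeds some constant $q_0$.

Take $k=2a+6$ and let $S$ be large. If $V<W$ at a state, that state lies in ${\cal R}$. If $W\le V$, then $q>q_0$. In both cases $\G\min(V,W)\le0$. Since $\min(V,W)\to\infty$, the chain is recurrent by Theorem~\ref{TA}.

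\paragraph{\it Proof of Part 3) of Theorem~\ref{T4}.}
For an edge $ij$ let $\mu_{ij}=\min(x_i,x_j)$. It increases only through a birth at the strictly smaller end, hence at rate at most $2^{\alpha+\beta}<1$. When positive, it decreases at rate at least $1$. For $1<\theta<2^{-\alpha-\beta}$, the function $f=\sum_{i\sim j}\theta^{\mu_{ij}}$ therefore satisfies $\G f\le C-cf$. So, for some constant $K$, the chain returns at arbitrarily large times to the set where all $\mu_{ij}\le K$.

In such a state the vertices with $x_i>K$ lie in a maximal independent set ${\cal I}$. Until a birth occurs off ${\cal I}$, the birth rates are bounded above off ${\cal I}$ and bounded below on ${\cal I}$. With probability bounded away from zero, the chain thus reaches a state with $\xi_i\ge2N$ on ${\cal I}$ and $\xi_j=0$ elsewhere. By the proof of Part 1) and L\'evy's zero--one law, there is almost surely a maximal independent set ${\cal I}$ such that $\liminf\xi_i(t)/t\ge1$ on ${\cal I}$ and $\xi_j(t)=O(\log t)$ off ${\cal I}$.

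For $i\in{\cal I}$ we have $b_i\to\infty$, so $X_i(t)/B_i(t)\to1$, where $B_i(t)=\int_0^tb_i$. Hence $B_i'=B_i^\alpha t^{o(1)}$ and $X_i(t)=t^{1/(1-\alpha)+o(1)}$. For $j\notin{\cal I}$ this gives $b_j=t^{-\gamma_j+o(1)}$ with $\gamma_j=|\beta|m_j/(1-\alpha)$. The proof of Part 3) of Theorem~\ref{T3} applies and gives the confinement.

In particular, the $\xi_j$ are bounded. So $B_i'\asymp B_i^\alpha$, $X_i\asymp t^{1/(1-\alpha)}$ and $b_j\asymp t^{-\gamma_j}$. In that proof we may now use the lower curves $ct^{-\gamma_j}$, with small rational $c$. The events $E_k$ then occur infinitely often also when $\gamma\cdot y=1$. The theorem is proved.

\subsection{Proof of Lemma~\ref{L1}}\label{PL1}

We use induction on $n$, the case $n=0$ being trivial. Let $c'$ and $C'$ be constants that work in all dimensions below $n$. Write $g=\nabla\Psi$.

\paragraph{\it One step.}
We claim that there are $c_1,C_1>0$ with the following property. Let $z=\gamma(t)$ and
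$$
D(t)=\max_{t'\ge t}|\gamma(t')-z|,\qquad \ell(t)=\min\big(|g(z)|,D(t)\big).
$$
If $\ell=\ell(t)\ge C_1\eps$, then there is $t'>t$ such that $\rho=|\gamma(t')-z|$ satisfies
\begin{equation}\label{step}
\rho\ge c_1\ell,\qquad\Psi(\gamma(t'))-\Psi(z)\ge c_1\rho^2.
\end{equation}

Let $K$ be a large constant and put $C_1=K^{2n+2}$. One of the $n+1$ intervals $[\ell K^{-2j-2},\ell K^{-2j})$, $0\le j\le n$, contains none of the numbers $|g_i(z)|$. Denote it by $[r,K^2r)$, and note that $r\ge\eps$. Split the coordinates into
$$
S=\{i:|g_i(z)|<r\},\qquad T=\{i:|g_i(z)|\ge K^2r\}.
$$
The set $T$ is not empty, because $|g(z)|\ge\ell$. Put $\rho=Kr\le D(t)$. Let $t'$ be the first time after $t$ at which $|\gamma-z|=\rho$, and let $h=\gamma(t')-z$.

In the ball of radius $\rho$ about $z$, each $g_i$ with $i\in T$ keeps its sign, and $|g_i|\ge K^2r-\Lambda Kr>\eps$. So these coordinates move monotonically on $[t,t']$, each in the direction of $g_i(z)$. By Taylor's formula,
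$$
\Psi(z+h)-\Psi(z)\ge K^2r|h_T|-nr\rho-n\Lambda\rho^2\ge K^2r\big(|h_T|-2n\Lambda r\big).
$$
If $|h_T|\ge3n\Lambda r$, the right side is at least $\rho^2$ and \eqref{step} holds.

Otherwise, by monotonicity, $|\gamma_T-z_T|<3n\Lambda r$ throughout $[t,t']$. Taking $K>3n\Lambda$, we get $|h_S|=\rho$. On $[t,t']$ the path $\gamma_S$ is $(4n\Lambda^2r)$-ascending for the potential $\Psi(\cdot,z_T)$, which has fewer than $n$ variables. The induction hypothesis gives
$$
\Psi(z_S+h_S,z_T)-\Psi(z)\ge c'K^2r^2-C'(4n\Lambda^2r)^2\ge c'\rho^2/2,
$$
provided that $K$ is large. Moving the remaining coordinates along the segment from $z_T$ to $z_T+h_T$ does not decrease $\Psi$. This proves \eqref{step}.

\paragraph{\it Joining the steps.}
Let $B_j$ be the closed set on which both $|g(z)|\le C_1\eps$ and $|H_j(z-z^j)|\le C_1\eps$. It has diameter $O(\eps)$, and $\Psi$ varies on it by $O(\eps^2)$. Starting from $t=0$, we advance along the path by the following rules until $t=1$.
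\begin{itemize}
\item[(a)] If $\ell(t)\ge C_1\eps$, make the step \eqref{step}.
\item[(b)] If $D(t)<C_1\eps$, go to time $1$.
\item[(c)] Otherwise $|g(\gamma(t))|<C_1\eps$, so $\gamma(t)$ lies in the interior of some $B_j$. Go to the last time at which $\gamma$ is in $B_j$.
\end{itemize}
Each $j$ is used in (c) at most once. Steps of type (a) have length at least $c_1C_1\eps$, so by continuity there are finitely many of them.

Steps of types (b) and (c) have length $O(\eps)$ and decrease $\Psi$ by at most $C\eps^2$. For (b) this follows from Taylor's formula, because every coordinate with $|g_i(\gamma(t))|>(1+\Lambda C_1)\eps$ moves only in the direction of $g_i$ after time $t$. Thus
\begin{equation}\label{sum}
\Psi(\gamma(1))-\Psi(\gamma(0))\ge c_1\sum\rho^2-C\eps^2,
\end{equation}
where the sum is over the steps of type (a).

Let $\Delta=|\gamma(1)-\gamma(0)|$ and $\delta=\Delta/(3m+3)$. We may assume that $\delta$ exceeds a large multiple of $\eps$, since otherwise the lemma follows from \eqref{sum} by increasing $C$. It is then enough to find one step of type (a) of length at least $c\delta$.

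Some open interval of length $3\delta$ in $(0,\Delta)$ contains none of the $m$ numbers $|z^j-\gamma(0)|$. If some step has length at least $\delta$, it is of type (a) and we are done. If not, some step starts at a point $z=\gamma(t)$ whose distance from $\gamma(0)$ lies in the middle third of that interval. This point is at distance at least $\delta$ from $\gamma(1)$ and from every $z^j$. Hence $D(t)\ge\delta$ and $|g(z)|\ge\delta/\Lambda$. The step from $z$ is therefore of type (a), with length at least $c_1\delta/\Lambda$. The lemma is proved.

\subsection{Proof of Lemma~\ref{L2}}\label{PL2}

Choose $a=t_0<\dots<t_k=b$ so that $y$ oscillates by at most $2\eta$ on each $[t_j,t_{j+1}]$, and put $y^j=y(t_j)$. For each coordinate $i$ and sign $\sigma$, consider the maximal blocks of consecutive indices $j$ with $\sigma\partial_i\Psi(y^j)>(1+2\Lambda)\eta$. On the time interval spanned by such a block we have $\sigma\partial_i\Psi(y)>\eta$. Within each block, replace $\sigma y_i^j$ by its running maximum from the start of the block. By assumption, the resulting points $\hat y^j$ satisfy $|\hat y^j-y^j|\le\eta$.

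Let $\gamma$ be the polygonal path through the points $\hat y^j$. Its segment from $\hat y^j$ to $\hat y^{j+1}$ lies within $3\eta$ of both $y^j$ and $y^{j+1}$. If $\sigma\partial_i\Psi>(1+5\Lambda)\eta$ somewhere on this segment, then $j$ and $j+1$ belong to one block, so $\sigma\gamma_i$ is non-decreasing on the segment. Thus $\gamma$ is $(1+5\Lambda)\eta$-ascending, and Lemma~\ref{L1} applies to it. Since $|\nabla\Psi(z)|\le\Lambda|z|$, replacing the ends of $\gamma$ by $y(a)$ and $y(b)$ changes both sides of the resulting inequality by $O(\eta R)$. The lemma is proved.

\section*{Appendix}

We collect the standard facts used above. Parts 1) and 2) of the next theorem are Theorems 2.2.1 and 2.2.2 of \cite{FMM}, applied to the embedded chain. Part 3) is Theorem 2.1 of \cite{MT}.

\begin{theorem}\label{TA}
Consider an irreducible CTMC on $\Z_+^n$ with bounded jumps and generator $\G$. Let $f\ge0$.
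\begin{itemize}
\item[1)] If $f(x)\to\infty$ as $|x|\to\infty$ and $\G f\le0$ outside a finite set, then the chain is recurrent.
\item[2)] If $\G f\le0$ outside a non-empty set $B$ and $f(x)<\inf_Bf$ for some $x$, then the chain is transient.
\item[3)] If $f(x)\to\infty$ as $|x|\to\infty$ and $\G f\le Cf$, then the chain does not explode.
\end{itemize}
\end{theorem}

\begin{prop}\label{PA}
For a unit Poisson process $\Pi$ there is almost surely a finite $K$ such that, for all $0\le a\le b$,
\begin{equation}\label{pois}
\tfrac12(b-a)-K\log(b+2)\le\Pi(b)-\Pi(a)\le2(b-a)+K\log(b+2).
\end{equation}
\end{prop}

Indeed, for $K=3$ and fixed $a,b$, Chernoff's bound shows that each inequality fails with probability at most $(b+2)^{-3}$. Apply the Borel--Cantelli lemma to integer pairs, round the end points, and increase $K$.

\end{document}
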